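\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\title{A short proof of the diameter bound for $3$- and $4$-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Motivated by conjectures of P. Erd\H{o}s, J. Pach, R. Pollack, and Z. Tuza
[\textit{J. Combin. Theory} {\bf B 47} (1989), 73--79],
\'E. Czabarka, S. J. Smith, and L. A. Sz\'ekely
[\textit{J. Graph Theory} {\bf 102} (2023), 262--270] proved that for $k\in\{3,4\}$,
a connected $k$-colorable graph with $n$ vertices and minimum degree at least $\delta$
has diameter at most $\left(3-\frac{2}{k}\right)\frac{n}{\delta}-1$.
We give a self-contained proof of this theorem by a two-case induction on the distance layers.
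The argument applies directly to the given graph and to any proper $k$-coloring of it.
\end{abstract}
\maketitle

\section{Introduction}

Large minimum degree forces a connected graph of given order to have small diameter.
The basic result of this kind is classical, see for example \cite{EPPT,Moon}:

\begin{theorem}\label{th:classical}
If $G$ is a connected graph with $n$ vertices and minimum degree $\delta\ge 2$, then
$\operatorname{diam}(G)\le\frac{3n}{\delta+1}+O(1)$.
\end{theorem}

Erd\H{o}s, Pach, Pollack, and Tuza \cite{EPPT} conjectured better bounds for graphs of bounded
clique number, with one formula for each parity of the forbidden clique.
Czabarka, Singgih and Sz\'ekely \cite{counterex} refuted the formula for $K_{2r}$-free graphs,
and proposed a single bound for both parities:

\begin{conjecture}[\cite{counterex}]\label{con:CSS}
Fix $k\ge 3$ and $\delta\ge\lceil\frac{3k}{2}\rceil-1$. Connected $K_{k+1}$-free graphs
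(in the weaker version, connected $k$-colorable graphs) with $n$ vertices and minimum degree at least $\delta$
have diameter at most $\left(3-\frac{2}{k}\right)\frac{n}{\delta}+O(1)$.
\end{conjecture}

Chen and Chen \cite{Chen} recently showed that even the weaker version fails when $k\ge 7$ and
$\delta$ is large. On the positive side, Czabarka, Dankelmann and Sz\'ekely \cite{fourcolor} proved
the weaker version for $k=4$, and Czabarka, Smith and Sz\'ekely \cite{threefour} found a simpler
argument that also covers $k=3$:

\begin{theorem}[\cite{fourcolor,threefour}]\label{th:main}
Let $k\in\{3,4\}$ and $\delta\ge 1$. Every connected $k$-colorable graph $G$ with $n$ vertices and
minimum degree at least $\delta$ satisfies
\[
\operatorname{diam}(G)\le\left(3-\frac{2}{k}\right)\frac{n}{\delta}-1.
\]
\end{theorem}

The constructions in \cite{counterex} for $k=3$ and in \cite{EPPT} for $k=4$ show that no smaller
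constant than $3-\frac{2}{k}$ works for all $\delta$. For $k=3$ and $4\le\delta\le 8$,
Cambie and Jooken \cite{Cambie} determined the best coefficient of $n$.

The proof of Theorem~\ref{th:main} in \cite{threefour} starts from a structure theorem of
Czabarka, Singgih and Sz\'ekely \cite{kcolorable}, which recolors and rearranges the graph until its
clump graph is canonical. It then strengthens this normal form, cuts the distance layers into segments of three
types, and verifies a dual weighting for each type.

In this note we prove Theorem~\ref{th:main} from scratch, with no normal form and no classification
of segments. We bound the number of layers in an initial part of the graph by induction,
stepping back either one layer or three.

Several ingredients come from the earlier proofs. Distance layers were split by color already in
\cite{fourcolor}, and adding degree inequalities with nonnegative multipliers is the weak duality
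method of \cite{kcolorable}. After scaling, the weighting in \cite{threefour} also averages $k$ per layer.
It also treats separately a layer with $k-1$ colors that lies between monochromatic layers, and in its Type~1
segments it gives weight $2$ to each of these colors, as we do in Case~2 below.
There are two new ingredients. The first is a correction term $m_i$ in the induction hypothesis, which depends only on the two
largest color classes of the $i$-th layer and makes recoloring unnecessary. The second is an asymmetric
choice of multipliers in Case~2, which makes it unnecessary to consider chains of exceptional layers.

\section{Definitions and two observations}\label{sec:definitions}

Let $k$, $\delta$ and $G$ be as in Theorem~\ref{th:main}, and fix a proper coloring of $G$ from a
set of $k$ colors. Put $D=\operatorname{diam}(G)$, and let $x$ be a vertex of eccentricity $D$.
For an integer $i$, the \emph{layer} $L_i$ consists of the vertices whose distance from $x$ is $i$.
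Thus $L_0=\{x\}$, and $L_i$ is nonempty exactly when $0\le i\le D$.
We write $n_i=|L_i|$, and $n_i(c)$ for the number of vertices of color $c$ in $L_i$.

\begin{lemma}\label{lm:degree}
Let $0\le i\le D$. If the color $c$ occurs in $L_i$, or does not occur in $L_{i-1}$, then
\[
\delta\le n_{i-1}+n_i+n_{i+1}-n_{i-1}(c)-n_i(c).
\]
\end{lemma}

\begin{proof}
The neighbors of a vertex $v\in L_i$ lie in $L_{i-1}\cup L_i\cup L_{i+1}$, and none of them has the color of $v$.
If $c$ occurs in $L_i$, take $v$ of color $c$. Otherwise $n_{i-1}(c)=n_i(c)=0$, and any $v\in L_i$ will do.
\end{proof}

\begin{definition}
For an integer $i$ and distinct colors $a,b$, set
\[
w_i(a,b)=2n_i(a)+(k-2)n_i(b)\qquad\text{and}\qquad m_i=\max_{a\ne b}w_i(a,b).
\]
\end{definition}

Since $2\ge k-2>0$, the maximum is attained whenever $a$ is a most frequent color in $L_i$ and $b$ is
most frequent among the other $k-1$ colors. In particular, if $L_i$ is monochromatic of color $a$, then
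$m_i=w_i(a,b)=2n_i$ for every $b\ne a$.

\begin{lemma}\label{lm:complement}
For every integer $i$ the following hold:
\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{part:rest} $w_i(a,b)\ge 2n_i-m_i$ for all distinct colors $a,b$,
\item\label{part:half} $m_i\ge n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take distinct colors $a,b$. If $k=4$, let $a',b'$ be the other two colors. If $k=3$, let $a'$ be the third color and
let $b'=b$. In both cases $w_i(a,b)+w_i(a',b')=2n_i$. Each term on the left is at most $m_i$, which gives both parts.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Set
\[
F_i=(3k-2)\sum_{j<i}n_j+2kn_i+kn_{i+1}-m_i.
\]
We show by induction on $i$ that
\begin{equation}\label{eq:induction}
k(i+1)\delta\le F_i\qquad\text{for } -1\le i\le D.
\end{equation}
This is enough: as $n_{D+1}=0$ and $2k\le 3k-2$, the case $i=D$ gives
$k(D+1)\delta\le(3k-2)n$, which is the required bound.

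For $i=-1$, inequality (\ref{eq:induction}) reads $0\le kn_0$. Assume that $0\le i\le D$, and that
(\ref{eq:induction}) holds for the indices $-1,\ldots,i-1$. Let $a$ be a most frequent color in $L_i$.

\medskip
\noindent\textbf{Case 1.} \emph{Some color $b\ne a$ occurs in $L_i$ or does not occur in $L_{i-1}$.}

We can choose such a $b$ with $w_i(a,b)=m_i$: if $L_i$ is not monochromatic, take its second most frequent color,
and if it is monochromatic, every $b\ne a$ has this property.
Apply Lemma~\ref{lm:degree} to the colors $a$ and $b$, and add the two inequalities with multipliers $2$ and $k-2$.
Using Lemma~\ref{lm:complement}~\ref{part:rest} for the layer $L_{i-1}$, we get
\begin{align*}
k\delta&\le k(n_{i-1}+n_i+n_{i+1})-w_{i-1}(a,b)-m_i\\
&\le (k-2)n_{i-1}+kn_i+kn_{i+1}+m_{i-1}-m_i=F_i-F_{i-1}.
\end{align*}
Hence (\ref{eq:induction}) for $i$ follows from (\ref{eq:induction}) for $i-1$.

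\medskip
\noindent\textbf{Case 2.} \emph{All vertices of $L_i$ have color $a$, and each of the other $k-1$ colors occurs in $L_{i-1}$.}

Now $n_{i-1}\ge k-1\ge 2$, so $i\ge 2$. Let $p$ and $q$ count the vertices of color different from $a$
in $L_{i-1}$ and in $L_{i-2}$, respectively. Then
\begin{align*}
\delta&\le p+n_{i+1},\\
(k-1)\delta&\le (k-1)(n_{i-2}+n_{i-1}+n_i)-p-q,\\
\delta&\le n_{i-3}+q+n_{i-1}.
\end{align*}
The first inequality is Lemma~\ref{lm:degree} for $L_i$ and the color $a$. The second is Lemma~\ref{lm:degree}
for $L_{i-1}$, summed over the colors different from $a$. The third bounds the degree of a vertex of $L_{i-2}$,
chosen to have color $a$ if possible (if this is impossible, then $q=n_{i-2}$).
Add the three inequalities with multipliers $k$, $2$ and $2$. Then $q$ cancels, and the remaining
term $(k-2)p$ is at most $(k-2)n_{i-1}$, so
\[
3k\delta\le 2n_{i-3}+(2k-2)n_{i-2}+(3k-2)n_{i-1}+(2k-2)n_i+kn_{i+1}.
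\]
On the other hand, $m_i=2n_i$ gives
\[
F_i-F_{i-3}=(k-2)n_{i-3}+m_{i-3}+(2k-2)n_{i-2}+(3k-2)n_{i-1}+(2k-2)n_i+kn_{i+1}.
\]
By Lemma~\ref{lm:complement}~\ref{part:half} and $k\ge 3$, we have $(k-2)n_{i-3}+m_{i-3}\ge 2n_{i-3}$.
Therefore $3k\delta\le F_i-F_{i-3}$. As $i-3\ge -1$, inequality (\ref{eq:induction}) for $i$ follows from
(\ref{eq:induction}) for $i-3$.

\medskip
Case 2 is the negation of Case 1, so the induction is complete. \qed

\end{document}
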